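\documentclass[11pt]{amsart} \textwidth=14.5cm \oddsidemargin=1cm \evensidemargin=1cm
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbb I}
\newcommand{\bu}{\bullet}
\newcommand{\Ib}{\mathbb I_{\bullet}}
\newcommand{\Iwl}{\mathbb I_{\circ}^{-}}
\newcommand{\Iwr}{\mathbb I_{\circ}^{+}}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{{\mathbf U}^\imath}
\newcommand{\HB}{\mathscr H_{B_d}}
\newcommand{\Cen}{\mathcal C}
\newcommand{\va}{\varsigma}
\newcommand{\hf}{\frac12}
\newcommand{\gl}{\mathfrak{gl}}
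\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title{An elementary proof of the super $\imath$Schur duality of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Shen's $\imath$Schur duality between the $\imath$quantum supergroup of type AIII and the two-parameter Hecke algebra of type B. Black nodes of both parities are allowed. The proof compares leading terms in the tensor space. It uses no specialization to $q=1$, no earlier Schur duality, and no classification of simple modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

By a theorem of Jimbo \cite{Jim86}, the quantum group and the Hecke algebra of type A are each other's centralizers on a tensor space. The version for $\gl(\mathfrak m|\mathfrak n)$ is due to Moon and Mitsuhashi \cite{Mo03,Mi06}; see \cite{JW24} for another proof. For the Hecke algebra $\HB$ of type B, the partner is an $\imath$quantum group $\Ui$ of type AIII. This was found in the quasi-split case in \cite{BW18,ES18,BWW18}, and in the presence of black nodes by Shen and Wang \cite{SW23}.

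Shen \cite{Sh25} introduced the $\imath$quantum supergroups of type AIII and obtained a common generalization of these results \cite[Theorem 5.8]{Sh25}: the actions of $\Ui$ and $\HB$ on a tensor power $\W^{\otimes d}$ of the natural module have the double centralizer property. An affine analogue has recently been given by Cui \cite{Cui26}.

The proof in \cite{Sh25} is by deformation, as in \cite{BW18}. It rests on three things: the identification of the limit of $\Ui$ at $q=1$ with the enveloping algebra of a sum of two Lie superalgebras of type A; a Schur--Sergeev duality between that sum and the Weyl group of type B; and the lifting of the resulting multiplicity-free decomposition to generic parameters.

In the quasi-split case there is a second method, modelled on \cite{BLM90,Du95}. One constructs a double coset basis of the centralizer of $\HB$, and finds generators from multiplication formulas in that basis \cite{BKLW18,LL21}. Formulas of this kind for superalgebras without black nodes are in \cite{CL22}.

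\subsection{Goal}

We prove \cite[Theorem 5.8]{Sh25}, for all the Satake diagrams considered there, from the formulas which define the two actions. We need neither a classical limit nor a basis of the centralizer. Beyond the definitions, the only result quoted is the density theorem for a semisimple module. The $K$-matrices of \cite{Sh25} are not involved in the duality theorem and will not be discussed.

\subsection{Main results}

Let $\Cen$ be the centralizer of $\HB$ on $\W^{\otimes d}$. After checking that $\Ui$ acts by elements of $\Cen$, one is reduced to showing that
\[
\Ui M_f=\Cen M_f
\]
for each anti-dominant standard basis vector $M_f$. We grade $\W^{\otimes d}$ by the sum of the indices and write $\gr L$ for the space of leading terms of a subspace $L$. For an explicit tensor product $S_f$ of truncated quantum symmetric powers, we show that
\[
\gr(\Cen M_f)\ \subset\ S_f\ \subset\ \gr(\Ui M_f).
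\]
The first inclusion (Proposition~\ref{prop:upper}) comes from the eigenvalue equations satisfied by $M_f$. The second (Proposition~\ref{prop:lower}) is obtained by filling up the factors of $S_f$ one at a time. Comparing dimensions gives the duality (Theorem~\ref{thm:main}). The argument also shows that $\Ui$ maps onto $\Cen$ whenever $q$ is not a root of unity, even if $\HB$ is not semisimple (Remark~\ref{rem:field}).

Several ingredients are borrowed. The decomposition of the tensor space by anti-dominant vectors is that of \cite{SW23}. Treating $F_j$ as the leading term of the generator $B_j$ is standard for quantum symmetric pairs \cite{Let99,Ko14}, and is used in \cite{Sh25} for the Iwasawa decomposition. Lemma~\ref{lem:factor} is the familiar device by which a tensor product of extremal vectors is shown to be cyclic; cf. \cite[\S 23.3]{Lus93}. The order in which we move indices resembles that of the monomials in \cite{BLM90}. For the commutativity we reduce to $d=1$ as in \cite{Sh25}, but replace the coideal computation there by a short form of the usual adjoint action argument \cite{Let99,Ko14}.

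\subsection{Organization}

Section~\ref{sec:QSP} contains the definitions. In Section~\ref{sec:bimodule} we check that the two actions commute. The double centralizer property is proved in Section~\ref{sec:duality}.

\section{Quantum supersymmetric pair of type AIII}
\label{sec:QSP}

In this section we fix notation, with the conventions of \cite{Sh25}. The ground field is $\K=\Q(Q,q)$.

\subsection{Quantum supergroup of type A}

Fix integers $r\geq0$ and $m=2n\geq 1$. (For $m=0$ see Remark~\ref{rem:m0}.) The sets of \emph{letters} and of \emph{nodes} are
\[
\I=\{-n-r+\tfrac12,\ -n-r+\tfrac32,\ \ldots,\ n+r-\tfrac12\},\qquad
I=\{-n-r+1,\ \ldots,\ n+r-1\}.
\]
We split $\I=\Iwl\cup\Ib\cup\Iwr$ according to whether $a<-n$, $|a|<n$ or $a>n$. We split $I=I_\bu\cup I_\circ$ according to whether $|j|<n$ or $|j|\geq n$. Fix a parity function $p:\I\to\{0,1\}$ such that
\begin{equation}
\label{eq:parity}
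p(a)=p(-a)\qquad\text{for } a\in\Iwr.
\end{equation}
All the Satake diagrams of \cite{Sh25} satisfy \eqref{eq:parity}, since they have an even number of odd black nodes and opposite white nodes have equal parity. For $a\in\I$ put
\[
q_a=q^{(-1)^{p(a)}},\qquad \xi_a=(-1)^{p(a)}q_a\in\{q,-q^{-1}\}.
\]

The weight lattice $P=\bigoplus_{a\in \I}\Z\epsilon_a$ has the form $(\epsilon_a,\epsilon_b)=(-1)^{p(a)}\delta_{a,b}$ and the parity $p(\epsilon_a)=p(a)$, extended additively modulo $2$. The dual lattice $P^\vee$ has the dual basis $\{\epsilon_a^\vee\}$. For $j\in I$ let $\alpha_j=\epsilon_{j-\hf}-\epsilon_{j+\hf}$ and $p(j)=p(\alpha_j)$.

Let $\U$ be the quantum general linear supergroup for these simple roots, extended by the parity element $\varrho$ \cite{Ya94}. It is a Hopf algebra generated by $E_j,F_j$ ($j\in I$) and the group-like elements $\varrho$ and $q^h$ ($h\in P^\vee$), with
\begin{equation}
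\label{eq:Delta}
\Delta(E_j)=E_j\otimes 1+\varrho^{p(j)}K_j\otimes E_j,\qquad
\Delta(F_j)=F_j\otimes K_j^{-1}+\varrho^{p(j)}\otimes F_j.
\end{equation}
Here $K_j=q^h$ for the $h$ with $\langle h,\cdot\rangle=(\alpha_j,\cdot)$. All tensor products are ordinary ones, the signs being carried by $\varrho$. For $x,y\in\U$ of weights $\mu,\nu$, set
\[
[x,y]_q=xy-\chi(\mu,\nu)\,yx,\qquad\text{where }\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{(\mu,\nu)}.
\]
The defining relations of $\U$ give
\begin{equation}
\label{eq:relations}
\varrho^{p(j)}K_j\,x=\chi(\alpha_j,\mu)\,x\,\varrho^{p(j)}K_j,\qquad [E_i,E_j]_q=0\quad\text{for } |i-j|>1.
\end{equation}

The natural module $\W$ has a basis $\{w_a\mid a\in\I\}$, with $w_a$ of weight $\epsilon_a$. In terms of matrix units, $E_j$ acts as $e_{j-\hf,j+\hf}$ and $F_j$ acts as $e_{j+\hf,j-\hf}$. On a vector of weight $\mu$ in a tensor power of $\W$, the elements $q^h$, $K_j$, $\varrho$ act by $q^{\langle h,\mu\rangle}$, $q^{(\alpha_j,\mu)}$, $(-1)^{p(\mu)}$.

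\subsection{$\imath$Quantum supergroup of type AIII}

For $j\in I_\circ$ define $Z_j=E_{-j}$ if $|j|>n$, and
\begin{equation}
\label{eq:Z}
\begin{aligned}
Z_{n}&=[E_{n-1},\ldots[E_{-n+2},[E_{-n+1},E_{-n}]_q]_q\ldots]_q,\\
Z_{-n}&=[E_{-n+1},\ldots[E_{n-2},[E_{n-1},E_{n}]_q]_q\ldots]_q.
\end{aligned}
\end{equation}
The algebra $\Ui$ is the subalgebra of $\U$ generated by
\begin{gather*}
\varrho,\qquad q^{\pm(\epsilon_a^\vee+\epsilon_{-a}^\vee)}\ \ (a\in\Iwr),\qquad q^{\pm2\epsilon_a^\vee}\ \ (a\in\Ib),\qquad E_j,\ F_j\ \ (j\in I_\bu),\\
B_j=F_j+\va_jZ_jK_j^{-1}\quad (j\in I_\circ).
\end{gather*}
We also write $B_j=F_j$ for $j\in I_\bu$. With $\eta=(-1)^{p(n+\hf)}$, the parameters of the duality theorem are
\begin{equation}
\label{eq:para}
\va_j=(-1)^{p(j)}\ \ (|j|>n),\qquad \va_{-n}=\eta Q,\qquad \va_n=\eta\, q_{n-\hf}Q^{-1}\hslash_m^{-1},
\end{equation}
where $\hslash_m=(-1)^{m-1}\prod_{k\in I_\bu}\chi(\alpha_k,\alpha_{-n}+\cdots+\alpha_{k-1})$.

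\begin{remark}
In \cite{Sh25} the element $Z_j$ is written as $T_{w_\bu}(E_{-j})$, where $w_\bu$ is the longest element for $I_\bu$ and the $T_k$ are Yamane's isomorphisms \cite{Ya99}. Let us check that the two descriptions agree.

By definition, $T_k$ sends $E_i$ to $[E_k,E_i]_q$ if $|i-k|=1$ and to $E_i$ if $|i-k|>1$. It preserves the parity and the form on weights, and hence the bracket. This settles $|j|>n$. For $j=n$, take a reduced factorization $w_\bu=s_{n-1}\cdots s_{-n+1}w'$ in which $w'$ does not involve $s_{-n+1}$. Then $T_{-n+1}T_{w'}(E_{-n})=[E_{-n+1},E_{-n}]_q$. If $y$ is a weight vector involving only the $E_i$ with $i\leq k-2$, then $[E_k,y]_q=0$, and so
\[
T_k([E_{k-1},y]_q)=[[E_k,E_{k-1}]_q,y]_q=[E_k,[E_{k-1},y]_q]_q.
\]
Taking $k=-n+2,\ldots,n-1$ gives $Z_n$. The case $j=-n$ is the mirror image.
\end{remark}

\section{Bimodule structure}
\label{sec:bimodule}

In this section we recall the Hecke operators and show that they commute with $\Ui$.

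\subsection{The Hecke operators}

Fix $d\geq1$. For a \emph{word} $g\in\I^d$ put $M_g=w_{g(1)}\otimes\cdots\otimes w_{g(d)}$. We write $v_g$ for the coefficient of $M_g$ in a vector $v$. For $1\leq i<d$, the word $gs_i$ is obtained by exchanging $g(i)$ and $g(i+1)$. The word $gs_0$ is obtained by negating $g(1)$ if $g(1)\notin\Ib$, and equals $g$ otherwise.

The generators $H_0,\ldots,H_{d-1}$ of $\HB$ act on $\W^{\otimes d}$ from the right. For $i\geq 1$, $a=g(i)$ and $b=g(i+1)$,
\begin{equation}
\label{eq:Hi}
M_gH_i=\begin{cases}
(-1)^{p(a)p(b)}M_{gs_i}+(q-q^{-1})M_g&\text{if }a<b,\\
(-1)^{p(a)p(b)}M_{gs_i}&\text{if }a>b,\\
\xi_aM_g&\text{if }a=b.
\end{cases}
\end{equation}
For $a=g(1)$,
\begin{equation}
\label{eq:H0}
M_gH_0=\begin{cases}
(-1)^{p(a)}M_{gs_0}+(Q-Q^{-1})M_g&\text{if }a\in\Iwr,\\
(-1)^{p(a)}M_{gs_0}&\text{if }a\in\Iwl,\\
QM_g&\text{if }a\in\Ib.
\end{cases}
\end{equation}
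All these operators are self-adjoint for the form $\langle v,v'\rangle=\sum_gv_gv'_g$. We shall not use the braid relations among them, which will come out as a by-product (Remark~\ref{rem:braid}).

\subsection{Commutativity}

The first lemma is well known, and we include the check for completeness.

\begin{lemma}
\label{lem:typeA}
The operators $H_1,\ldots,H_{d-1}$ commute with $\U$.
\end{lemma}

\begin{proof}
We may take $d=2$. As $H_1$ preserves weights, it is enough to consider $u\in\{E_j,F_j\}$. Put $b=j-\hf$ and $c=j+\hf$. If $a\notin\{b,c\}$, then $u$ acts on $\W\otimes w_a$ as $u\otimes1$ and on $w_a\otimes\W$ as $(-1)^{p(j)p(a)}\,1\otimes u$. Since $a$ lies on the same side of $b$ and $c$, \eqref{eq:Hi} shows that $u$ and $H_1$ commute on these vectors.

For $a\in\{b,c\}$, the vector $y_a=w_c\otimes w_b+(-1)^{p(b)p(c)}\xi_a\,w_b\otimes w_c$ satisfies $y_aH_1=\xi_ay_a$. By \eqref{eq:Delta}, on $(\K w_b+\K w_c)^{\otimes2}$ the operator $u$ is a linear combination of the maps
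\[
v\mapsto\langle v,w_a\otimes w_a\rangle\,y_a,\qquad v\mapsto\langle v,y_a\rangle\,w_a\otimes w_a\qquad(a=b,c).
\]
Each of these commutes with the self-adjoint operator $H_1$.
\end{proof}

\begin{lemma}
\label{lem:H0}
The operator $H_0$ commutes with $\Ui$.
\end{lemma}

\begin{proof}
Let $\mathbf D\subset\U$ be the subalgebra of elements which commute with $H_0$ on $\W$. Since $H_0$ acts on the first tensor factor, it suffices to show that $\Delta(u)\in\mathbf D\otimes\U$ for each generator $u$ of $\Ui$. The algebra $\mathbf D$ contains $E_k,F_k$ for $k\in I_\bu$. It also contains every element acting diagonally with equal eigenvalues on $w_a$ and $w_{-a}$ for all $a\in\Iwr$. This applies to the group-like generators of $\Ui$, to $K_k$ for $k\in I_\bu$, and to $K_{-j}K_j^{-1}$ for all $j$. So only $u=B_j$ with $j\in I_\circ$ remains.

First we show that $B_j\in\mathbf D$. On $\W$, one of the two terms of each bracket in \eqref{eq:Z} vanishes. Thus $Z_{-n}$ acts as $e_{-n+\hf,n+\hf}$ and $Z_n$ acts as $\hslash_me_{-n-\hf,n-\hf}$. By \eqref{eq:para}, on $\W$ we have
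\begin{align*}
B_j&=e_{j+\hf,j-\hf}+(-1)^{p(j)}e_{-j-\hf,-j+\hf}\qquad(|j|>n),\\
B_{-n}&=e_{-n+\hf,-n-\hf}+\eta Q\,e_{-n+\hf,n+\hf},\qquad
B_n=e_{n+\hf,n-\hf}+\eta Q^{-1}e_{-n-\hf,n-\hf}.
\end{align*}
Now $\W$ is the direct sum of the lines $\K w_a$ ($a\in\Ib$) and the planes with bases $(-1)^{p(a)}w_{-a},\,w_a$ ($a\in\Iwr$). The operator $H_0$ is $Q$ on each line and $\left(\begin{smallmatrix}0&1\\1&Q-Q^{-1}\end{smallmatrix}\right)$ on each plane. Each $B_j$ has a single nonzero block for this decomposition. For $|j|>n$ the block is a scalar matrix. For $j=\pm n$ it is a column or a row proportional to $(1,Q)$, which is a $Q$-eigenvector of the symmetric matrix above. Hence $B_j\in\mathbf D$.

Let $\mathbf D_\bu\subset\mathbf D$ be generated by $\varrho$ and the $E_k,K_k$ with $k\in I_\bu$. The property
\[
\Delta(x)\in x\otimes1+\mathbf D_\bu K_{-j}\otimes\U
\]
holds for $x=E_{-j}$. It passes from an element $x$ of weight $\mu$ to $[E_k,x]_q$ for $k\in I_\bu$. Indeed, $\mathbf D_\bu K_{-j}\otimes\U$ is stable under left and right multiplication by $\Delta(E_k)$, and the cross term
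\[
\big(\varrho^{p(k)}K_kx-\chi(\alpha_k,\mu)\,x\varrho^{p(k)}K_k\big)\otimes E_k
\]
vanishes by \eqref{eq:relations}. So the property holds for $Z_j$, and therefore
\[
\Delta(B_j)\in B_j\otimes K_j^{-1}+\varrho^{p(j)}\otimes F_j+\mathbf D_\bu K_{-j}K_j^{-1}\otimes\U\ \subset\ \mathbf D\otimes\U.\qedhere
\]
\end{proof}

\section{$\imath$Schur duality}
\label{sec:duality}

In this section we prove the double centralizer property. Throughout, $\Cen$ denotes the algebra of linear operators on $\W^{\otimes d}$ which commute with $H_0,\ldots,H_{d-1}$.

\subsection{Quantum symmetric powers}

For $a\in\I$ and $k\geq1$, let
\[
S_a^k=\{v\in\W^{\otimes k}\mid vH_i=\xi_av\text{ for }1\leq i<k\}.
\]
This is a $\U$-submodule by Lemma~\ref{lem:typeA}, and it contains $w_a^{\otimes k}$. We write $S_a^k[b,c]$ for the subspace of vectors in which only letters $x$ with $b\leq x\leq c$ occur.

\begin{lemma}
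\label{lem:sym}
Let $b\leq a$ be letters.
\begin{enumerate}
\item The space $S_a^k[b,a]$ is generated from $w_a^{\otimes k}$ by the $E_j$ with $b<j<a$.
\item The space $S_a^k[b,\infty]$ is generated from $S_a^k[b,a]$ by the $F_j$ with $j>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard a weight of $\W^{\otimes k}$ as a multiset of letters. Call it \emph{admissible} if every repeated letter has parity $p(a)$. For $v\in S_a^k$, the coefficient of $M_g$ in $vH_i=\xi_av$ gives
\begin{equation}
\label{eq:swap}
v_{gs_i}=\pm q_av_g\qquad\text{if }g(i)>g(i+1),
\end{equation}
with a sign depending only on $a$, $g(i)$ and $g(i+1)$. It also gives $v_g=0$ if $g(i)=g(i+1)$ has parity different from $p(a)$. Hence a nonzero weight vector of $S_a^k$ involves every word of its weight. Consequently that weight is admissible, and its weight space is a line.

Let $v\in S_a^k$ be a nonzero weight vector containing a letter $x$, and let $u\in\{E_j,F_j\}$ send $w_x$ to $w_y$. We claim that $uv\neq0$ if the weight obtained by replacing one $x$ by $y$ is admissible. Choose a word $g$ of the new weight in which the copies of $y$ occupy the positions $1,\ldots,t$. Then $(uv)_g$ is a sum of $t$ nonzero terms, one for each way of changing a $y$ back to $x$. Moving this $x$ one step to the right multiplies the coefficient in $v$ by $\pm q_a^{e}$, by \eqref{eq:swap}, and the scalar coming from \eqref{eq:Delta} by $\pm q_y^{e}$. Here $e=1$ for $u=E_j$ and $e=-1$ for $u=F_j$, and the signs do not depend on the position. If $t>1$, admissibility gives $q_y=q_a$. So the terms form a geometric progression with ratio $\pm q_a^{2e}$, and their sum is nonzero. This proves the claim.

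Now take an admissible weight with all letters $\geq b$. As long as some letter exceeds $a$, decrease one copy of the least such letter by $1$. After that, as long as some letter is below $a$, increase one copy of the greatest such letter by $1$. Each move creates either $a$ or a letter which was absent. Hence all the weights on the way are admissible, and the last one is $k\epsilon_a$. Reverse the moves, starting from $w_a^{\otimes k}$. By the claim we reach a nonzero vector of the given weight, by applying first some $E_j$ with $b<j<a$ and then some $F_j$ with $j>a$. No $F_j$ is used if all letters are $\leq a$.
\end{proof}

The next lemma lets us apply Lemma~\ref{lem:sym} inside one factor of a tensor product.

\begin{lemma}
\label{lem:factor}
Let $u\in\{E_j,F_j\}$, and let $L\subset\W^{\otimes d}$ be a $u$-stable subspace containing $N_1\otimes\cdots\otimes N_l$, where each $N_h\subset\W^{\otimes k_h}$ is spanned by weight vectors. If $uN_h\subset N_h$ for all $h\neq i$, then $L$ contains $N_1\otimes\cdots\otimes uN_i\otimes\cdots\otimes N_l$.
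\end{lemma}

\begin{proof}
For weight vectors $v_h\in N_h$, formula \eqref{eq:Delta} gives
\[
u(v_1\otimes\cdots\otimes v_l)=\sum_hc_h\,v_1\otimes\cdots\otimes uv_h\otimes\cdots\otimes v_l
\]
with all $c_h\neq0$. The left side and the terms with $h\neq i$ lie in $L$.
\end{proof}

\subsection{Leading terms}

Grade $\W^{\otimes d}$ by $\deg M_g=g(1)+\cdots+g(d)$. The \emph{leading term} of a nonzero vector is its nonzero homogeneous component of highest degree. For a subspace $L$, let $\gr L$ be the span of the leading terms of its nonzero elements. This is the associated graded space of $L$, so $\dim\gr L=\dim L$. The $H_i$ with $i\geq1$ preserve the degree, each $F_j$ raises it by $1$, and each $E_j$ lowers it by $1$.

A word $f$ is \emph{anti-dominant} if $n>f(1)\geq\cdots\geq f(d)$. Fix such a word and write
\[
M_f=w_{a_1}^{\otimes k_1}\otimes\cdots\otimes w_{a_l}^{\otimes k_l},\qquad a_1>\cdots>a_l,\quad k_i\geq1.
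\]
Each $a_i$ lies in $\Ib$ or in $\Iwl$. Let $b_i$ be the least letter of that set, and define
\[
R_i=S_{a_i}^{k_i}[b_i,a_i],\qquad S_i=S_{a_i}^{k_i}[b_i,\infty],\qquad S_f=S_1\otimes\cdots\otimes S_l.
\]

\begin{proposition}
\label{prop:upper}
We have $\gr(\Cen M_f)\subset S_f$.
\end{proposition}

\begin{proof}
If $f(i)=f(i+1)=a$, then $H_i$ acts by $\xi_a$ on $M_f$, hence on $\Cen M_f$, hence on $\gr(\Cen M_f)$. Thus $\gr(\Cen M_f)\subset S_{a_1}^{k_1}\otimes\cdots\otimes S_{a_l}^{k_l}$. Suppose that exactly the first $k$ letters of $f$ lie in $\Ib$. It remains to show that no word occurring in a leading term has a letter of $\Iwl$ among its first $k$ letters. We may assume $k\geq1$.

Let $N\supset\Cen M_f$ be the sum of the spaces $\Cen M_g$ with $g(1),\ldots,g(k)\in\Ib$. It is stable under $H_1,\ldots,H_{k-1}$, and $H_0$ acts on it by $Q$. Fix $t$, and let $N_t$ consist of the vectors in $N$ with no component of degree $>t$. We prove by induction on $i\leq k$ that
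\[
v_g=0\qquad\text{whenever } v\in N_t,\ \deg M_g=t,\ g(i)\in\Iwl.
\]
For $i=1$, formula \eqref{eq:H0} gives $Qv_g=(vH_0)_g=\pm v_{gs_0}$, which is zero because $\deg M_{gs_0}>t$. Now let $i<k$ and $g(i+1)\in\Iwl$. By induction we may assume $g(i)\notin\Iwl$, so that $g(i)>g(i+1)$. The induction hypothesis applies to the word $gs_i$ and to both vectors $v,\,vH_i\in N_t$. Therefore
\[
0=(vH_i)_{gs_i}=\pm v_g+(q-q^{-1})v_{gs_i}=\pm v_g.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:lower}
We have $S_f\subset\gr(\Ui M_f)$.
\end{proposition}

\begin{proof}
Let $J=\{j\in I\mid j<n,\ j\neq-n\}$, and let $L$ be the space generated from $M_f$ by the $E_j$ with $j\in J$. No letter of $\Iwr$ occurs in $L$. So for $j<-n$, the element $B_{-j}=F_{-j}\pm E_jK_{-j}^{-1}$ acts on $L$ as $\pm E_j$. The remaining $j\in J$ lie in $I_\bu$. Hence $L\subset\Ui M_f$, and since $L$ is graded, $L\subset\gr(\Ui M_f)$.

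Starting from $M_f\in L$, we show for $i=l,l-1,\ldots,1$ that
\[
w_{a_1}^{\otimes k_1}\otimes\cdots\otimes w_{a_{i-1}}^{\otimes k_{i-1}}\otimes R_i\otimes\cdots\otimes R_l\subset L.
\]
If $b_i<j<a_i$, then $j\in J$. The operator $E_j$ kills $w_{a_h}^{\otimes k_h}$ for $h<i$, as $a_h>j+\hf$. It preserves $R_h$ for $h>i$, as $b_h\neq j+\hf$. So Lemmas~\ref{lem:factor} and \ref{lem:sym}(1) enlarge the $i$-th factor from $\K w_{a_i}^{\otimes k_i}$ to $R_i$. For $i=1$ we obtain $R_1\otimes\cdots\otimes R_l\subset\gr(\Ui M_f)$.

The space $\gr(\Ui M_f)$ is stable under every $F_j$. Indeed, if $v'$ is the leading term of $v$, then $F_jv'$ is either zero or the leading term of $B_jv$. We now show for $i=1,2,\ldots,l$ that
\[
S_1\otimes\cdots\otimes S_i\otimes R_{i+1}\otimes\cdots\otimes R_l\subset\gr(\Ui M_f).
\]
If $j>a_i$, then $F_j$ preserves $S_h$ for $h<i$, and it kills $R_h$ for $h>i$, as $a_h<j-\hf$. So Lemmas~\ref{lem:factor} and \ref{lem:sym}(2) enlarge the $i$-th factor from $R_i$ to $S_i$. The case $i=l$ is the proposition.
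\end{proof}

\subsection{The double centralizer property}

Let $\Psi(\Ui)$ and $\Phi(\HB)$ be the images of the two algebras in $\End(\W^{\otimes d})$.

\begin{theorem}[{\cite[Theorem 5.8]{Sh25}}]
\label{thm:main}
With the parameters \eqref{eq:para}, the space $\W^{\otimes d}$ is a $(\Ui,\HB)$-bimodule, and
\[
\Psi(\Ui)=\End_{\HB}(\W^{\otimes d}),\qquad \Phi(\HB)=\End_{\Ui}(\W^{\otimes d}).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:typeA} and \ref{lem:H0} the actions commute, that is, $\Psi(\Ui)\subset\Cen$. For anti-dominant $f$, Propositions~\ref{prop:upper} and \ref{prop:lower} give $\dim\Cen M_f\leq\dim S_f\leq\dim\Ui M_f$. Hence $\Cen M_f=\Ui M_f$.

Each orbit of words under $s_0,\ldots,s_{d-1}$ contains exactly one anti-dominant word $f$. By \eqref{eq:Hi} and \eqref{eq:H0}, the $M_g$ in this orbit span $M_f\HB$. These spans are exactly the joint eigenspaces of the elements $q^{\epsilon_a^\vee+\epsilon_{-a}^\vee}$ ($a\in\Iwr$) and $q^{2\epsilon_a^\vee}$ ($a\in\Ib$). The projections $1_f$ onto them are polynomials in these operators, so they lie in $\Psi(\Ui)$. Given $\phi\in\Cen$, choose $u_f\in\Psi(\Ui)$ with $u_fM_f=\phi M_f$. Then $\phi$ and $\sum_fu_f1_f$ are $\HB$-linear and agree on all the generators $M_f$, so they are equal. This proves the first equality.

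A nonempty sum of nonzero squares in $\Q(Q,q)$ is nonzero, so $\langle v,v\rangle\neq0$ for $v\neq0$. As the $H_i$ are self-adjoint, the orthogonal space of an $\HB$-submodule is a complementary submodule. Thus $\W^{\otimes d}$ is a semisimple $\HB$-module. By the density theorem \cite[Chapter XVII, \S3]{La02}, the image of an algebra acting on a finite-dimensional semisimple module equals its own double centralizer. Hence $\Phi(\HB)$ is the centralizer of $\Cen=\Psi(\Ui)$.
\end{proof}

We close with three complements, none of which was used above.

\begin{remark}
\label{rem:braid}
The operators \eqref{eq:Hi} and \eqref{eq:H0} do satisfy the relations of $\HB$. The quadratic relations, and $H_iH_j=H_jH_i$ for $|i-j|>1$, are immediate. For $H_0H_1H_0H_1=H_1H_0H_1H_0$ and $H_1H_2H_1=H_2H_1H_2$ we may take $d=2$ and $d=3$ respectively, and we may enlarge $r$ so that $r\geq d$. Let $f$ be a strictly decreasing word in $\Iwl$. Then $S_f=\W^{\otimes d}$, so $M_f$ generates $\W^{\otimes d}$ over $\Ui$ by Proposition~\ref{prop:lower}. By Lemmas~\ref{lem:typeA} and \ref{lem:H0}, it is enough to test the relations on $M_f$. There only the second cases of \eqref{eq:Hi} and \eqref{eq:H0} occur, and both sides give the same signed basis vector.
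\end{remark}

\begin{remark}
\label{rem:field}
The proof of $\Psi(\Ui)=\Cen$ works over any field, for any nonzero $Q$ and any nonzero $q$ which is not a root of unity. The proof of the second equality works if, in addition, the field can be ordered. In particular, the whole theorem holds over $\Q(q)$ with $Q\in q^{\Z}$.
\end{remark}

\begin{remark}
\label{rem:m0}
The parameters \eqref{eq:para} are given in \cite{Sh25} for $m\geq1$. For $m=0$ and $r\geq1$, keep $B_j$ for $j\neq0$ and put
\[
B_0=F_0+q_{1/2}^{-1}E_0K_0^{-1}+\kappa K_0^{-1},\qquad\kappa=\frac{Q-Q^{-1}}{q-q^{-1}};
\]
cf. \cite{BWW18}. On $\W$, this element acts as $\kappa q_{1/2}^{-1}+(-1)^{p(1/2)}H_0$ on the span of $w_{\pm\hf}$, and as $\kappa$ on the other basis vectors. So it commutes with $H_0$ on $\W$. The formula for $\Delta(B_j)$ in Lemma~\ref{lem:H0} remains valid for $j=0$, and $B_0-F_0$ does not raise the degree. Hence Theorem~\ref{thm:main} holds for $m=0$ with the same proof.
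\end{remark}

\begin{thebibliography}{BKLW18}

\bibitem[BKLW18]{BKLW18} H.~Bao, J.~Kujawa, Y.~Li and W.~Wang, \emph{Geometric Schur duality of classical type}, Transform. Groups \textbf{23} (2018), 329--389.

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BWW18]{BWW18} H.~Bao, W.~Wang and H.~Watanabe, \emph{Multiparameter quantum Schur duality of type B}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3203--3216.

\bibitem[BLM90]{BLM90} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. \textbf{61} (1990), 655--677.

\bibitem[CL22]{CL22} J.~Chen and L.~Luo, \emph{Multiplication formulas and isomorphism theorem of $\imath$Schur superalgebras}, arXiv:2202.02564.

\bibitem[Cui26]{Cui26} W.~Cui, \emph{Schur--Weyl duality for coideal subalgebras of quantum affine superalgebras of type A}, arXiv:2610.32480.

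\bibitem[Du95]{Du95} J.~Du, \emph{A note on quantized Weyl reciprocity at roots of unity}, Algebra Colloq. \textbf{2} (1995), 363--372.

\bibitem[ES18]{ES18} M.~Ehrig and C.~Stroppel, \emph{Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. \textbf{331} (2018), 58--142.

\bibitem[JW24]{JW24} R.-Q.~Jian and X.~Wu, \emph{Super-extensions of tensor algebras and their applications}, arXiv:2401.01110.

\bibitem[Jim86]{Jim86} M.~Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[Ko14]{Ko14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[LL21]{LL21} C.-J.~Lai and L.~Luo, \emph{Schur algebras and quantum symmetric pairs with unequal parameters}, Int. Math. Res. Not. (2021); arXiv:1808.00938.

\bibitem[La02]{La02} S.~Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics \textbf{211}, Springer, 2002.

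\bibitem[Let99]{Let99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mi06]{Mi06} H.~Mitsuhashi, \emph{Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra}, Algebr. Represent. Theory \textbf{9} (2006), 309--322.

\bibitem[Mo03]{Mo03} D.~Moon, \emph{Highest weight vectors of irreducible representations of the quantum superalgebra $\mathfrak U_q(gl(m,n))$}, J. Korean Math. Soc. \textbf{40} (2003), 1--28.

\bibitem[Sh25]{Sh25} Y.~Shen, \emph{Quantum supersymmetric pairs and $\imath$Schur duality of type AIII}, J. Algebra \textbf{661} (2025), 853--903. Numbering follows arXiv:2210.01233.

\bibitem[SW23]{SW23} Y.~Shen and W.~Wang, \emph{$\imath$Schur duality and Kazhdan--Lusztig basis expanded}, Adv. Math. \textbf{427} (2023); arXiv:2108.00630.

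\bibitem[Ya94]{Ya94} H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

\bibitem[Ya99]{Ya99} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 321--390.

\end{thebibliography}

\end{document}
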